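# EXISTENCE, UNIQUENESS AND EXPLICIT FORM OF REFERENCE PRIORS

Claude

*Autonomous unpublished manuscript*

Berger, Bernardo and Sun represented the reference prior for a scalar parameter as a pointwise limit, under conditions intended to be sufficient. We replace their theorem by a necessary and sufficient condition, valid in any dimension for every identifiable model with finite expected information. It yields uniqueness, and a formula that holds whenever a reference prior exists. Their conditions turn out to be neither necessary nor, as stated, sufficient. The characterization is then extended to ordered groups of nuisance parameters. Finally, for regular and nonregular models whose Hellinger distances obey power bounds and whose local likelihood ratios converge, we prove that the required limit exists and evaluate it.

## 1. Introduction and notation.

1.1. *Background and goals.* A reference prior, in the sense of Bernardo [5], asymptotically maximizes the information that replications of an experiment provide about its parameter. Berger and Bernardo [2] developed a sequential version for nuisance parameters, which was studied further by Bodnar and Elster [6]; the monograph [4] gives a general account. Expansions of the expected information under regularity conditions are due to Ibragimov and Has'minskii [15] and Clarke and Barron [8]. Ghosal and Samanta [14] and Ghosal [13] treated certain nonregular families. More recent work concerns uniqueness (Muré [17]), other divergences in smooth models (Van Biesbroeck [19]) and permissibility (Druilhet and Saint Loubert Bié [12]).

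The closest earlier result, and the most general one known to us, is Theorem 7 of Berger, Bernardo and Sun [3]. For a scalar $\theta$, a prior $\pi^*$ with consistent posterior, and $k$ replications $\mathbf x^{(k)}$ of the experiment, they put

$$f_k(\theta)=\exp\{E_\theta\log\pi^*(\theta\mid \mathbf x^{(k)})\},\qquad f(\theta)=\lim_{k\to\infty}\frac{f_k(\theta)}{f_k(\theta_0)}.\tag{1.1}$$

Their theorem asserts that $f$ is a reference prior if it is permissible, the $f_k$ are continuous, and the ratios in (1.1) are monotone in $k$ or bounded above by a locally integrable function. Existence of the limit is assumed. In their Section 5 they report finding no analogous formula for nuisance parameters.

We go beyond this result in three directions.

GOAL 1. *Determine exactly when a reference prior exists.* Theorem 2 shows that a permissible $\pi$ is a reference prior if and only if $\log f_k$, suitably centered, converges to $\log\pi$ weakly in $L_1$ on compact sets. The dimension is arbitrary, and no continuity or pointwise convergence of $f_k$ is assumed. Example 1 satisfies every hypothesis of Theorem 7 of [3] and has no reference prior. Example 2 has a reference prior although the ratios in (1.1) diverge almost everywhere.

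GOAL 2. *Allow nuisance parameters.* Theorem 3 gives the corresponding necessary and sufficient condition for any ordered grouping of the parameters. It also gives an explicit formula with no limit over expanding compact sets.

GOAL 3. *Prove that the limit exists, and compute it.* Theorem 4 does this from bounds on Hellinger distances and finite-dimensional convergence of the local likelihood ratios to a process $Z_\theta$. For a single group the answer is

$$\pi(\theta)\propto\exp\Big\{-E\log\int Z_\theta(u)\,du\Big\}.$$

The form of $Z_\theta$ is unrestricted, and no moments of the log-likelihood are required.

1.2. *Notation.* The model is a jointly measurable density $p(\mathbf x\mid\theta)$ with respect to a $\sigma$-finite measure on a standard Borel space. The parameter space $\Theta\subset\mathbb R^d$ is locally compact, and its nonempty relatively open subsets have positive Lebesgue measure. Open sets and nondegenerate intervals qualify.

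Write $|A|$ for Lebesgue measure, $\langle g\rangle_A=|A|^{-1}\int_Ag$ and $D(p\|q)=\int p\log(p/q)$. Let $B_r(\theta)$ be the intersection of $\Theta$ with the closed cube of center $\theta$ and side $2r$. A *prior function* is a strictly positive continuous function $\pi$ on $\Theta$, and $\pi_K$ is its normalized restriction to a compact set $K$ with $|K|>0$. Expectation over $\mathbf x^{(k)}$ given $\theta$ is $E_\theta$; when $\theta$ is also drawn from $p$, it is $E_p$.

The parameter is split into groups $\theta=(\theta_1,\dots,\theta_m)\in\Theta_1\times\dots\times\Theta_m$, in decreasing order of interest. The setting of [3] is $m=d=1$. When $m\ge2$, each $\Theta_j$ is assumed open and connected. We write $\theta_{<j}=(\theta_1,\dots,\theta_{j-1})$, and similarly $\theta_{\le j}$, $\theta_{>j}$ and $\theta_{\ge j}$. A *box* is a product $K=K_1\times\dots\times K_m$ of arbitrary compact sets $K_j\subset\Theta_j$ of positive measure. For a density $p$ on a box, $p^j$ denotes $p(\theta_j\mid\theta_{<j})$.

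## 2. Working priors and expected information.

2.1. *Working priors.* The information expected about $\theta$, and about $\theta_j$ given the earlier groups, are

$$I_k(p)=E_p\log\frac{p(\theta\mid\mathbf x^{(k)})}{p(\theta)},\qquad I_{jk}(p)=E_p\log\frac{p(\theta_j\mid\theta_{<j},\mathbf x^{(k)})}{p(\theta_j\mid\theta_{<j})}.$$

Since $I_k$ is nonnegative and concave in the prior,

$$p\le Cq\quad\text{implies}\quad I_k(p)\le C\,I_k(q).\tag{2.1}$$

As in [3], a model is *standard* if $I_k(p_K)<\infty$ for all $k$, all prior functions $p$ and all compact $K$ of positive measure. In Sections 2 and 3 the model is assumed standard and identifiable. Identifiability follows from the posterior consistency assumed in [3], because the posterior has the same distribution under two parameter values that give the same sampling distribution.

DEFINITION 1 (Working prior). A prior function $\pi^*$ is a *working prior* if, for every compact $K$, there is a $k$ such that $\pi^*(\theta\mid\mathbf x^{(k)})$ is almost surely proper under almost every $\theta\in K$, and $\log f_k$ is integrable on $K$.

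This covers the priors of [3], for which $\log f_k$ is continuous. It also covers every proper prior function. Indeed, let $P_k$ be the posterior probability of $K$. Then $\pi^*(\theta\mid\mathbf x^{(k)})=\pi_K^*(\theta\mid\mathbf x^{(k)})P_k$ on $K$. The first factor has integrable logarithm because the model is standard, and

$$E_{\pi_K^*}(-\log P_k)=\frac{E_{\pi^*}(-P_k\log P_k)}{\int_K\pi^*}<\infty.$$

Fix any working prior and define

$$f_{jk}(\theta)=\exp\{E_\theta\log\pi^*(\theta_j\mid\theta_{<j},\mathbf x^{(k)})\}.\tag{2.2}$$

When $m=1$ this is $f_k$.

2.2. *Expansion of the expected information.* The following expansion underlies the heuristics of Bernardo [5]. It needs no further assumption.

THEOREM 1. *Let $p$ be a bounded probability density on a box $K$, and let $1\le j\le m$. Then $\log f_{jk}$ is integrable on $K$ for all large $k$,*

$$E_p\left|\log\frac{p(\theta_j\mid\theta_{<j},\mathbf x^{(k)})}{\pi^*(\theta_j\mid\theta_{<j},\mathbf x^{(k)})}\right|\to0,\tag{2.3}$$

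*and*

$$I_{jk}(p)=\int_Kp\log\frac{f_{jk}}{p^j}\,d\theta+o(1).\tag{2.4}$$

PROOF. See Appendix A. □

## 3. Reference priors.

3.1. *Definition and a first-order criterion.*

DEFINITION 2 (Maximizing missing information). A positive continuous probability density $\pi$ on a box $K$ is *optimal on $K$* if

$$\liminf_{k\to\infty}\{I_{jk}(\pi)-I_{jk}(p)\}\ge0$$

for every $j$ and every positive continuous probability density $p$ on $K$ with $p^i=\pi^i$ for all $i\ne j$. A prior function $\pi$ has the *MMI property* if $\pi_K$ is optimal on $K$ for every box $K$.

DEFINITION 3 (Reference prior; [3]). A prior function $\pi$ is *permissible* if its posterior is proper for all $\mathbf x$ and

$$E_{\pi_{L_i}}D\big(\pi_{L_i}(\cdot\mid\mathbf x)\,\|\,\pi(\cdot\mid\mathbf x)\big)\to0$$

for some compact sets $L_i\uparrow\Theta$. A *reference prior* is a permissible prior function with the MMI property.

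A proper prior function whose posterior is always proper is permissible. The last expectation then equals $E_\pi(-P\log P)/\int_{L_i}\pi$, where $P$ is the posterior probability of $L_i$, and bounded convergence applies.

For $m=1$ these definitions give the reference priors of [3] for their standard class of candidates. They write a limit where we write a lower limit, but Theorem 2 shows that the limit exists. They also require competitors to have proper posteriors. This excludes nothing when $\pi$ has a proper posterior, since $p/\pi$ extends from $K$ to a bounded positive continuous function on $\Theta$.

For $m\ge2$, Definition 2 is our formalization of the sequential scheme of [2]: each conditional prior maximizes the missing information about its own group. It is close in spirit to the approach of [6].

Call $\varphi$ a *$j$-contrast* on $K$ if it is a continuous function of $\theta_{\le j}\in K_1\times\dots\times K_j$ with $\int_{K_j}\varphi\,d\theta_j=0$ for every $\theta_{<j}$.

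LEMMA 1. *A positive continuous probability density $\pi$ is optimal on $K$ if and only if, for every $j$ and every $j$-contrast $\varphi$,*

$$T_{jk}^K(\varphi)\equiv\int_K\varphi(\theta_{\le j})\,\pi(\theta_{>j}\mid\theta_{\le j})\log\frac{f_{jk}}{\pi^j}\,d\theta\to0.$$

PROOF. Let $p$ be a competitor at stage $j$. Then $\psi=\pi(\theta_{<j})(p^j-\pi^j)$ is a $j$-contrast, and (2.4) gives

$$I_{jk}(\pi)-I_{jk}(p)=D(p\|\pi)-T_{jk}^K(\psi)+o(1).$$

This proves sufficiency. For necessity, take $p^j=\pi^j\pm\varepsilon\varphi/\pi(\theta_{<j})$ with $\varepsilon>0$ small. Then $D(p\|\pi)\le\int(p-\pi)^2/\pi\le C\varepsilon^2$, so optimality gives $\limsup_k|T_{jk}^K(\varphi)|\le C\varepsilon$. Let $\varepsilon\to0$. □

We also need a classical fact.

LEMMA 2. *Let $g_k$ be integrable on a compact set $K$, with $\int_Ag_k\to0$ for every compact $A\subset K$. Then $\{g_k\}$ is uniformly integrable, and $\int_K\psi g_k\to0$ for every bounded measurable $\psi$.*

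PROOF. Dieudonné's theorem [10] states that finite signed Borel measures on a compact metric space converge on every Borel set if they converge on every open set. It applies here by taking complements. The Vitali–Hahn–Saks theorem ([7], Section 4.5) states that integrable functions whose integrals over all measurable sets converge are uniformly integrable and converge weakly in $L_1$. The weak limit integrates to zero over compact sets, so it vanishes. □

3.2. *A necessary and sufficient condition.* In this subsection $m=1$ and $d$ is arbitrary.

THEOREM 2 (Characterization and explicit form). *For a prior function $\pi$, the following are equivalent.*

(a) *$\pi$ has the MMI property.*

(b) *For every compact $K$ with $|K|>0$ and every bounded probability density $p$ on $K$,*

$$\lim_{k\to\infty}\{I_k(\pi_K)-I_k(p)\}=D(p\|\pi_K).$$

(c) *There are constants $c_k$ such that $\int_A(\log f_k-c_k)\to\int_A\log\pi$ for every compact $A\subset\Theta$.*

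*Hence $\pi$ is a reference prior if and only if it is permissible and satisfies* (c). *A prior function with the MMI property is unique up to a constant factor, and for all $\theta,\theta_0\in\Theta$,*

$$\frac{\pi(\theta)}{\pi(\theta_0)}=\lim_{r\downarrow0}\,\lim_{k\to\infty}\exp\big\{\langle\log f_k\rangle_{B_r(\theta)}-\langle\log f_k\rangle_{B_r(\theta_0)}\big\}.\tag{3.1}$$

PROOF. See Appendix B. □

The theorem determines when the pointwise formula (1.1) is valid.

COROLLARY 1. *Suppose that $\log f_k$ is finite and continuous for large $k$, and that the limit $f$ in* (1.1) *exists everywhere and is a prior function. If the functions $g_k=\log\{f_k/f_k(\theta_0)\}$ are uniformly integrable on each compact set, then $f$ has the MMI property. Otherwise no prior function has it.*

PROOF. Uniform integrability gives $g_k\to\log f$ in $L_1$ on compact sets, and hence (c).

Conversely, let $\pi$ have the MMI property. By (c) and Lemma 2, there are constants $b_k$ such that $g_k-b_k$ is uniformly integrable on compact sets and converges weakly there to $\log\pi$. By Baire's theorem, every nonempty relatively open set contains a compact $B_r(\theta)$ on which the $g_k$ are uniformly bounded. Bounded convergence on this set shows that $b_k$ has a finite limit $b$, and that $\log\pi=\log f-b$ there. Such sets have dense union, so $\pi\propto f$. Since $b_k$ converges, $\{g_k\}$ is uniformly integrable on compact sets. □

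If the ratios are monotone from some fixed $k$ onward, uniform integrability holds, and we recover that case of Theorem 7 of [3]. An upper bound on the ratios, however, does not control their logarithms from below. Such control is needed in Step 5 of Appendix F of [3], and without it the conclusion can fail.

EXAMPLE 1 (The conditions of [3] are not sufficient). Appendix C constructs a one-to-one, everywhere differentiable curve $\gamma:(-1,1)\to\mathbb R^3$ of unit speed, which is tightly coiled on a sequence of short intervals. Let $\mathbf x$ be normal with mean $\gamma(\theta)$ and identity covariance, and take $\pi^*=1$.

The model is standard, the posterior is consistent, and each $f_k$ is continuous. The ratios $f_k(\theta)/f_k(\theta_0)$ are bounded by one constant for all $k$ and $\theta$, and converge everywhere to the permissible prior $f=1$. Nevertheless, no prior function has the MMI property.

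EXAMPLE 2 (The conditions of [3] are not necessary). For $\theta\in(0,1)$, let $e_n(\theta)$ be its binary digit in place $2n$. Let $C_n(\theta)$ be the dyadic interval of length $2^{-2n-e_n(\theta)}$ containing $\theta$. One observes $(N,C_N(\theta))$, where $\Pr(N=n)=2^{-n}$ for $n\ge1$.

Appendix C shows that the uniform prior is the reference prior. Yet, with $\pi^*=1$ and any $\theta_0$, the limit in (1.1) fails to exist for almost every $\theta$.

3.3. *Nuisance parameters.* The next result is the multiparameter analogue of Theorem 2. The product form is part of its conclusion.

THEOREM 3 (Ordered groups). *Let $m\ge2$. A prior function $\pi$ has the MMI property if and only if $\pi(\theta)=\prod_j\pi_j(\theta_j)$ for positive continuous functions $\pi_j$ such that*

$$\int_K\varphi(\theta_{\le j})\log\frac{f_{jk}(\theta)}{\pi_j(\theta_j)}\,d\theta\to0\tag{3.2}$$

*for every box $K$, every $j$ and every $j$-contrast $\varphi$. Such a $\pi$ is unique up to a constant factor. For any $\theta,\theta'$ that differ only in group $j$,*

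$$\frac{\pi_j(\theta_j)}{\pi_j(\theta_j')}=\lim_{r\downarrow0}\,\lim_{k\to\infty}\exp\big\{\langle\log f_{jk}\rangle_{B_r(\theta)}-\langle\log f_{jk}\rangle_{B_r(\theta')}\big\}.\tag{3.3}$$

PROOF. See Appendix D. □

When the condition fails, no single prior is optimal on all boxes, so the dependence on compact sets noted in Section 5 of [3] cannot be removed. On a given box one can still obtain a formula.

COROLLARY 2. *Suppose that, for each $j$ and some constants $c_{jk}$, $\log f_{jk}-c_{jk}$ converges weakly in $L_1(K)$ to a continuous function $\ell_j$. Then, up to null sets, exactly one density is optimal on $K$. It is given for $j=m,\dots,1$ by*

$$\pi(\theta_j\mid\theta_{<j})\propto\exp\Big\{\int\pi(\theta_{>j}\mid\theta_{\le j})\,\ell_j(\theta)\,d\theta_{>j}\Big\},\tag{3.4}$$

*with no integration when $j=m$.*

PROOF. Let $g(\theta_{\le j})$ be the exponent in (3.4) minus $\log\pi^j$. Then $T_{jk}^K(\varphi)\to\int\varphi g$. This limit vanishes for all $j$-contrasts exactly when $g$ is almost everywhere free of $\theta_j$; for necessity, take $\varphi$ to be $g$ minus its average over $K_j$. Apply Lemma 1. □

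This is the recursion of [2], obtained without asymptotic normality.

## 4. Determining the reference prior.

4.1. *A closed form.* Let $\Theta$ be open. Let $\Delta_k$ be diagonal matrices with positive diagonal entries tending to zero, and let $\Delta_{jk}$ be the block for group $j$. Following Ibragimov and Has'minskii [16], put

$$Z_{k,\theta}(u)=\frac{p(\mathbf x^{(k)}\mid\theta+\Delta_ku)}{p(\mathbf x^{(k)}\mid\theta)},\qquad H^2(\theta,\theta')=\int\Big\{\sqrt{p(\mathbf x\mid\theta)}-\sqrt{p(\mathbf x\mid\theta')}\Big\}^2d\mathbf x.$$

We use two conditions.

(C1) For each compact $K$ there are $\alpha,c,C>0$ such that, for all large $k$ and all $\theta,\ \theta+\Delta_ku\in K$,

$$kH^2(\theta,\theta+\Delta_ku)\le C|u|^\alpha\ \text{ if }|u|\le1,\qquad kH^2(\theta,\theta+\Delta_ku)\ge c|u|^\alpha\ \text{ if }|u|\ge1.$$

(C2) For almost every $\theta$, the finite-dimensional distributions of $Z_{k,\theta}$ under $\theta$ converge to those of a process $Z_\theta$ on $\mathbb R^d$.

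The process $Z_\theta$ is continuous in mean, by (E.1) below and Fatou's lemma, and we take a measurable version. Define $S_{m+1}=1$ and

$$S_j(\theta)=\int Z_\theta(0,\dots,0,u_j,\dots,u_m)\,du_j\cdots du_m,\qquad F_j(\theta)=\exp\Big\{E\log\frac{S_{j+1}(\theta)}{S_j(\theta)}\Big\}.$$

THEOREM 4 (Existence of the limit). *Assume* (C1) *and* (C2). *Then the model is standard and identifiable, and each $\log F_j$ is locally integrable. For every working prior and every compact $K$,*

$$\int_K\big|\log f_{jk}+\log\det\Delta_{jk}-\log F_j\big|\,d\theta\to0.\tag{4.1}$$

*A prior function with the MMI property exists if and only if, for every $j$,*

$$F_j(\theta)=\pi_j(\theta_j)\,h_j(\theta_{<j},\theta_{>j})\quad\text{almost everywhere},\tag{4.2}$$

*with $\pi_j$ positive and continuous. It is then proportional to $\prod_j\pi_j(\theta_j)$, and it is the reference prior if it is permissible.*

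PROOF. See Appendix E. □

For $m=1$, condition (4.2) says only that $F_1$ has a positive continuous version. At the usual rate $k^{-1/2}$, a metric condition alone suffices.

COROLLARY 3. *Suppose that $H(\theta,\theta')/|\theta-\theta'|$ is bounded above and away from zero on each compact set. Then the Fisher information matrix $i(\theta)$ exists almost everywhere, in the sense of differentiability in quadratic mean, and Theorem 4 applies with*

$$F_j(\theta)\propto\{\det i_{\ge j}(\theta)/\det i_{>j}(\theta)\}^{1/2}.$$

*The subscripts indicate principal submatrices, and an empty determinant equals one.*

PROOF. Condition (C1) holds with $\Delta_k=k^{-1/2}I$ and $\alpha=2$. A locally Lipschitz map from an open subset of $\mathbb R^d$ to a Hilbert space is differentiable almost everywhere ([1], Chapter 6). Apply this to $\theta\mapsto\sqrt{p(\cdot\mid\theta)}$. By nonnegativity the derivative vanishes where $p(\mathbf x\mid\theta)=0$, so the model is differentiable in quadratic mean almost everywhere. The lower bound on $H$ makes $i(\theta)$ nonsingular.

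At such points (C2) holds with $Z_\theta(u)=\exp\{u^TW-u^Ti(\theta)u/2\}$, where $W\sim\mathrm N(0,i(\theta))$ ([20], Theorem 7.2). Gaussian integration gives $E\log S_j=\text{constant}-\frac12\log\det i_{\ge j}(\theta)$. □

Example 1, in which $i(\theta)\equiv1$, shows that the lower bound on $H$ cannot be omitted.

4.2. *Examples.*

EXAMPLE 3 (Triangular distribution). For $x,\theta\in(0,1)$, let $p(x\mid\theta)$ equal $2x/\theta$ if $x\le\theta$ and $2(1-x)/(1-\theta)$ otherwise. Example 11 of [3] gives numerical and heuristic evidence that the reference prior is $\mathrm{Be}(\theta\mid1/2,1/2)$. The Hellinger rule of Shemyakin [18] leads to the same density.

On compact parameter sets, $\sqrt{p(x\mid\theta)}$ is Lipschitz in $\theta$, uniformly in $x$. Since $E_\theta x=(1+\theta)/3$, we also have

$$|\theta-\theta'|/3\le\int|p(x\mid\theta)-p(x\mid\theta')|\,dx\le2H(\theta,\theta').$$

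Thus Corollary 3 applies. The score is $-1/\theta$ with probability $\theta$ and $1/(1-\theta)$ otherwise, so $i(\theta)=1/\{\theta(1-\theta)\}$. The resulting prior is proper. Hence $\mathrm{Be}(\theta\mid1/2,1/2)$ is the unique reference prior.

EXAMPLE 4 (Threshold regression). A covariate $w$ has a known positive continuous density $g$ on $\mathbb R$, with distribution function $G$. Given $w$, a binary response $y$ has success probability $\lambda_1\in(0,1/2)$ if $w\le\tau$, and $\lambda_2\in(1/2,1)$ if $w>\tau$. All three parameters are unknown, and each forms a group.

Let $h$ be the Hellinger distance between Bernoulli distributions. For $\tau\le\tau'$,

$$H^2=G(\tau)h^2(\lambda_1,\lambda_1')+\{G(\tau')-G(\tau)\}h^2(\lambda_2,\lambda_1')+\{1-G(\tau')\}h^2(\lambda_2,\lambda_2').$$

On compact sets this is comparable to $|\tau-\tau'|+|\lambda-\lambda'|^2$. So (C1) holds with $\alpha=1$ and rates $k^{-1},k^{-1/2},k^{-1/2}$ for $\tau,\lambda_1,\lambda_2$.

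To check (C2), take finitely many $u$ with $|u_1|\le R$, and separate the observations with $|w-\tau|\le R/k$. Their positions $kg(\tau)(w-\tau)$ converge to the points of a unit-rate Poisson process. The responses are Bernoulli$(\lambda_1)$ to the left of zero and Bernoulli$(\lambda_2)$ to the right. These observations therefore contribute a limiting factor $Y(g(\tau)u_1)$. Here $Y(s)$ is the product of $\{p(y\mid\lambda_1)/p(y\mid\lambda_2)\}^{\operatorname{sign}s}$ over the points between $0$ and $s$, and its law does not involve $\tau$.

Given these $O_P(1)$ observations, the others contribute two binomial likelihood ratios, one in $u_2$ and one in $u_3$. These converge to Gaussian likelihood ratios, independent of each other and of $Y$, with informations

$$i_1=\frac{G(\tau)}{\lambda_1(1-\lambda_1)},\qquad i_2=\frac{1-G(\tau)}{\lambda_2(1-\lambda_2)}.$$

Thus $Z_\theta$ is a product of one factor per coordinate. In any ordering, the functions $F_j$ are $g(\tau)\exp\{-E\log\int Y\}$ and constant multiples of $\sqrt{i_1}$ and $\sqrt{i_2}$. Condition (4.2) holds, and for all six orderings the unique reference prior is the proper density

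$$\pi(\tau,\lambda_1,\lambda_2)\propto g(\tau)\{\lambda_1(1-\lambda_1)\lambda_2(1-\lambda_2)\}^{-1/2}.$$

## 5. Conclusions and generalizations.

The functions $f_k$ of [3], and their analogues $f_{jk}$, determine whether a prior maximizes the missing information. The relevant mode of convergence is weak convergence of their logarithms. Local averaging therefore gives formulas, (3.1) and (3.3), that hold whenever a reference prior exists. Under (C1) and (C2), the computation reduces to expectations in the limit experiment.

Two limitations remain. Permissibility is a separate part of the definition and must still be checked for improper priors; see [12] for its subtleties. Also, when the condition of Theorem 3 fails, we have not studied the behavior of the priors (3.4) as the boxes increase to $\Theta$.

## APPENDIX A: PROOF OF THEOREM 1

Put $q=\pi_K^*$ and choose $C$ with $p\le Cq$. For a prior $r$, write

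$$R_k(r)=E_p\log\frac{p(\theta\mid\mathbf x^{(k)})}{r(\theta\mid\mathbf x^{(k)})}\ge0.$$

We use the following consequence of Pinsker's inequality:

$$E_P\Big|\log\frac{dP}{dQ}\Big|\le D(P\|Q)+\sqrt{2D(P\|Q)}.\tag{A.1}$$

*Step* 1. *For every $j$, $\log p(\theta_{\le j}\mid\mathbf x^{(k)})$ is $E_p$-integrable.* By (2.1), $I_k(p)<\infty$, and the information about $\theta_{\le j}$ is no larger. By (A.1), $\log\{p(\theta_{\le j}\mid\mathbf x^{(k)})/p(\theta_{\le j})\}$ is integrable. So is $\log p(\theta_{\le j})$, because this density is bounded and has bounded support.

*Step* 2. *$R_k(\pi_L^*)\to0$ for every compact $L\supset K$.* Put $r=\pi_L^*$, $g=p/r$ and $g_k=E_r\{g(\theta)\mid\mathbf x^{(k)}\}$. The function $g$ is bounded on $L$, and the ratio of the two posteriors is $g(\theta)/g_k$. Hence

$$R_k(r)=E_r(g\log g)-E_r(g_k\log g_k).$$

Doob's theorem ([11]; see also [20], Section 10.4) states that, in an identifiable model and under any proper prior, $\theta$ is almost surely a measurable function of the infinite sequence of replications. By martingale convergence, $g_k\to g(\theta)$ almost surely. Bounded convergence proves the claim.

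*Step* 3. *$R_k(\pi^*)\to0$.* For compact $L\supset K$, let

$$V_k^L=\frac{\int_{\Theta\setminus L}p(\mathbf x^{(k)}\mid t)\pi^*(t)\,dt}{\int_Kp(\mathbf x^{(k)}\mid t)\pi^*(t)\,dt}.$$

Integrating against the predictive density under $q$ gives $E_q(V_{k+1}^L\mid\mathbf x^{(k)})\le V_k^L$. By Jensen's inequality, $E_q\log(1+V_k^L)$ is nonincreasing in $k$. This is the monotonicity argument of Theorem 3 of [3].

On $K$ we have $\pi^*(\theta\mid\mathbf x^{(k)})=q(\theta\mid\mathbf x^{(k)})/(1+V_k^K)$. Definition 1 and Step 1, applied to $q$, therefore give a $k_0$ with $E_q\log(1+V_{k_0}^K)<\infty$. In particular, the posterior is almost surely proper for $k\ge k_0$.

The $\pi^*$-posterior probability of $L$ is at least $1/(1+V_k^L)$. Thus, for $k\ge k_0$,

$$R_k(\pi^*)\le R_k(\pi_L^*)+C\,E_q\log(1+V_{k_0}^L).$$

Let $k\to\infty$, using Step 2. Then let $L\uparrow\Theta$, using dominated convergence.

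*Step* 4. The number $R_k(\pi^*)$ is the divergence between two joint distributions of $(\theta,\mathbf x^{(k)})$ with the same data marginal. Integrating out $\theta_{>j}$ cannot increase it. By (A.1),

$$E_p\big|\log p(\theta_{\le j}\mid\mathbf x^{(k)})-\log\pi^*(\theta_{\le j}\mid\mathbf x^{(k)})\big|\to0.$$

Combining the cases $j$ and $j-1$ gives (2.3). By Step 1, $\log\pi^*(\theta_j\mid\theta_{<j},\mathbf x^{(k)})$ is then $E_p$-integrable for large $k$. Fubini's theorem gives (2.4) and, with $p$ uniform, the integrability of $\log f_{jk}$. □

## APPENDIX B: PROOF OF THEOREM 2

Put $g_k=\log(f_k/\pi)$, and assume (a). By Lemma 1,

$$\int_K\varphi g_k\to0\quad\text{whenever $K$ is compact, $\varphi$ is continuous on $K$ and }\int_K\varphi=0.\tag{B.1}$$

Let $\Phi$ be the set of compactly supported continuous functions on $\Theta$ with integral one. Fix $\varphi_0\in\Phi$ and put $c_k=\int\varphi_0g_k$. Applying (B.1) to $\varphi-\varphi_0$ gives

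$$\int\varphi g_k-c_k\to0\qquad\text{for all }\varphi\in\Phi.\tag{B.2}$$

Let $A$ be compact with $|A|>0$. If $A\ne\Theta$, choose $\varphi\in\Phi$ whose support $B$ is disjoint from $A$. The function $\mathbf 1_A/|A|-\varphi$ is continuous on the compact set $A\cup B$ and has integral zero. By (B.1) and (B.2), $\langle g_k\rangle_A-c_k\to0$. If $A=\Theta$, the same conclusion is (B.2) with $\varphi=1/|A|$. This proves (c).

Assume (c). By (2.4),

$$I_k(\pi_K)-I_k(p)=D(p\|\pi_K)+\int_K(\pi_K-p)(g_k-c_k)+o(1).$$

The integral tends to zero by Lemma 2, which proves (b). Clearly (b) implies (a).

Finally, $B_r(\theta)$ and $B_r(\theta_0)$ are compact for small $r$. By (c), the inner limit in (3.1) is $\exp\{\langle\log\pi\rangle_{B_r(\theta)}-\langle\log\pi\rangle_{B_r(\theta_0)}\}$. Continuity of $\pi$ gives (3.1), and uniqueness follows. □

## APPENDIX C: DERIVATION OF RESULTS IN EXAMPLES 1 AND 2

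*The curve in Example* 1. For $n\ge1$, let $J_n=[2^{-n},2^{-n}+4^{-n}]$; these intervals are disjoint. Let $M_n$ be the middle half of $J_n$, and put $N_n=\lceil\exp(8^n)\rceil$. On $J_n$, let $b(t)$ vanish at the endpoints, equal $(1-N_n^{-2})^{1/2}$ on $M_n$, and be linear in between. Define

$$v(t)=\big(\sqrt{1-b(t)^2},\ b(t)\cos N_nt,\ b(t)\sin N_nt\big),\qquad t\in J_n,$$

and $v(t)=(1,0,0)$ elsewhere. Put $\gamma(\theta)=\int_0^\theta v(t)\,dt$.

We have $|v|=1$, and $v$ is continuous except at $0$. Also $|[0,s]\cap\bigcup_nJ_n|\le4s^2/3$. Hence $\gamma'=v$ everywhere, including at $0$. The first coordinate of $\gamma$ is strictly increasing on $[-1,1]$. Consequently, for each $\theta$ there is $c(\theta)>0$ with

$$c(\theta)|t-\theta|\le|\gamma(t)-\gamma(\theta)|\le|t-\theta|,\qquad |t|\le1.$$

For $\theta\in A=[-3/4,-1/4]$ one may take $c(\theta)=1/8$. Finally, $\gamma(M_n)$ has diameter at most $3/N_n$.

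*The hypotheses of* [3] *hold.* The divergences between members of the model are bounded, so it is standard. With $\xi$ standard normal in $\mathbb R^3$ and $w_k(u)=\sqrt k\{\gamma(\theta+u/\sqrt k)-\gamma(\theta)\}$, the local likelihood ratio can be represented as

$$Z_k(u)=\exp\{\xi^Tw_k(u)-|w_k(u)|^2/2\}.$$

Set $Z_k(u)=0$ when $\theta+u/\sqrt k\notin\Theta$. Then $\log\{f_k(\theta)/\sqrt k\}=-E\log\int Z_k(u)\,du$. Moreover,

$$Z_k(u)\le\exp\{|\xi|^2-c(\theta)^2u^2/4\},\qquad\int Z_k(u)\,du\ge e^{-|\xi|-1/2},\tag{C.1}$$

and $Z_k(u)\to\exp\{u\,\xi^Tv(\theta)-u^2/2\}$.

The bounds (C.1) give posterior consistency at every $\theta$. By dominated convergence, they also show that $f_k(\theta)/\sqrt k$ tends to a positive constant. This constant does not depend on $\theta$, because $\xi^Tv(\theta)$ is standard normal. Thus $f=1$, which is proper and hence permissible. Each $f_k$ is continuous, by dominated convergence with $|\log Z_k|\le2\sqrt k|\xi|+2k$ on the range of integration.

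For any interval $M\subset\Theta$, restricting the integral to $M$ and using Jensen's inequality gives

$$\log f_k(\theta)\le-\log|M|+\frac k2\sup_{t\in M}|\gamma(t)-\gamma(\theta)|^2.\tag{C.2}$$

Taking $M$ of length $k^{-1/2}$ containing $\theta$ yields $f_k(\theta)\le\sqrt{ek}$. So $f_k(\theta)/f_k(\theta_0)$ is bounded uniformly in $k$ and $\theta$.

*No prior has the MMI property.* Let $N_{n-1}<k\le N_n$. For $\theta\in M_n$, (C.2) with $M=M_n$ gives $\log f_k(\theta)\le\log(2\cdot4^n)+1$. Since $\log k>8^{n-1}$,

$$\int_0^{3/4}\log\frac{f_k(\theta)}{\sqrt k}\,d\theta\le\frac38+\frac{4^{-n}}2\Big\{\log(2\cdot4^n)+1-\frac{8^{n-1}}2\Big\}\to-\infty.$$

By (C.1), $\log(f_k/\sqrt k)$ is uniformly bounded below on $A$. Therefore $\langle\log f_k\rangle_A-\langle\log f_k\rangle_{[0,3/4]}\to\infty$. Condition (c) of Theorem 2 fails for every $\pi$.

*Example* 2. The model is identifiable. It is standard because $N$ is ancillary and, given $N$, there are at most $2^{2N+1}$ outcomes. Let $N_k^*$ be the largest of the $k$ observed values of $N$. The intervals $C_n(\theta)$ form nested partitions, so the posterior is uniform on $C_{N_k^*}(\theta)$. Hence

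$$\log_2f_k(\theta)=2EN_k^*+D_k(\theta),\qquad D_k(\theta)=\sum_n\Pr(N_k^*=n)\,e_n(\theta).$$

The functions $e_n-1/2$ are bounded and orthogonal, so they tend weakly to zero in $L_2$. Since $N_k^*\to\infty$, we have $D_k\to1/2$ weakly. By Theorem 2, the uniform prior is the reference prior.

For $k=2^n$ we have $\Pr(|N_k^*-n|>3)\le2^{-3}+e^{-16}<1/4$. Given $\theta_0$, choose integers $n_i\ge4$, with gaps at least $7$, along which $D_{2^{n_i}}(\theta_0)$ converges. Under Lebesgue measure the digits are independent and fair. So, for almost every $\theta$, the block $e_{n_i-3},\dots,e_{n_i+3}$ consists of zeros for infinitely many $i$, and of ones for infinitely many $i$. Thus $D_{2^{n_i}}(\theta)$ is infinitely often below $1/4$ and infinitely often above $3/4$. The ratio $f_k(\theta)/f_k(\theta_0)$ has no limit. □

## APPENDIX D: PROOF OF THEOREM 3

*Step* 1. *The MMI property forces a product form.* Fix $j<i$. Take a box $K$ whose factors are closed cubes, except that $K_i=A\cup B$ is a union of two disjoint closed cubes. Let $K^A$ and $K^B$ be the boxes obtained by replacing $K_i$ by $A$ and by $B$.

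Let $a(\theta_{\le j})$ and $b(\theta_{\le j})$ be the integrals of $\pi$ with respect to $\theta_{>j}$ in these two boxes. Put

$$w=\frac a{a+b},\qquad\eta=w\log w+(1-w)\log(1-w).$$

The conditional priors of $\theta_j$ on $K^A$, $K^B$ and $K$ equal $a$, $b$ and $a+b$, up to factors depending only on $\theta_{<j}$. Such factors contribute nothing against a contrast.

Suppose that both $\varphi$ and $\varphi w$ are $j$-contrasts. Form the quantities of Lemma 1 for the restrictions of $\pi$ to the three boxes. The terms containing $f_{jk}$ cancel in the combination

$$T_{jk}^K(\varphi)-T_{jk}^{K^A}(\varphi w)-T_{jk}^{K^B}(\varphi(1-w))=\int\varphi\,\eta\,d\theta_{\le j}.$$

The left side tends to zero by Lemma 1. Therefore $\int\varphi\eta=0$.

For fixed $\theta_{<j}$, let $(\cdot,\cdot)$ be the inner product of $L_2(K_j)$. Let $\tilde w$ and $\tilde\eta$ be $w$ and $\eta$ minus their averages over $K_j$. Choose

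$$\varphi=(\tilde w,\tilde w)\,\tilde\eta-(\tilde w,\tilde\eta)\,\tilde w.$$

Then $\varphi$ and $\varphi w$ are $j$-contrasts, and

$$(\varphi,\eta)=(\tilde w,\tilde w)(\tilde\eta,\tilde\eta)-(\tilde w,\tilde\eta)^2\ge0.$$

This is continuous in $\theta_{<j}$ and integrates to zero, so it vanishes identically. By the equality case of the Cauchy–Schwarz inequality, for each $\theta_{<j}$ either $w$ is constant on $K_j$ or $\eta$ is an affine function of $w$ there. In the second case, strict convexity of $\eta$ as a function of $w$ allows at most two values of $w$. As $K_j$ is connected, $w$ is constant in both cases.

Thus $a/b$ does not depend on $\theta_j\in K_j$. Shrink $A$, $B$ and the other cubes $K_l$, $l>j$, to points, keeping $|A|=|B|$. It follows that $\pi(\theta)/\pi(\theta')$ is locally constant in the common value of group $j$ whenever $\theta$ and $\theta'$ differ only in group $i$. It is constant because $\Theta_j$ is connected. So all mixed differences of $\log\pi$ in two distinct groups vanish, and $\pi=\prod_j\pi_j(\theta_j)$.

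*Step* 2. *For a product prior, the MMI property is equivalent to* (3.2). By Lemma 1, it is equivalent to

$$\int_K\varphi(\theta_{\le j})\prod_{i>j}\pi_i(\theta_i)\,\log\frac{f_{jk}(\theta)}{\pi_j(\theta_j)}\,d\theta\to0\tag{D.1}$$

for all $K$, $j$ and $j$-contrasts $\varphi$. Fix $i>j$, $\varphi$ and all factors of $K$ other than $K_i$. The left side has the form $\int_{K_i}g_k(\theta_i)\,d\theta_i$, where $g_k$ does not depend on $K_i$. By Lemma 2, convergence to zero for all compact $K_i$ is preserved when $g_k$ is multiplied by $\pi_i$ or by $1/\pi_i$. The weights in (D.1) can therefore be removed or inserted one at a time.

*Step* 3. Let $\theta\ne\theta'$ differ only in group $j$. For small $r$, the set $B_r(\theta)\cup B_r(\theta')$ is a box, and the function equal to $1$ on the first cube and $-1$ on the second is a $j$-contrast. Apply (3.2) and then let $r\downarrow0$. This gives (3.3), and hence uniqueness. □

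## APPENDIX E: PROOF OF THEOREM 4

The lower bound in (C1) implies identifiability. Every compact set is covered by finitely many closed cubes in $\Theta$, so it suffices to prove (4.1) when $K$ is such a cube. Throughout, $k$ is large, and constants do not depend on $k$ or on $\theta\in K$.

Fix $j$, and let $n$ be the dimension of $\theta_{\ge j}$. Identify $\mathbb R^n$ with the vectors $u$ whose first $j-1$ groups vanish. Put $Z=Z_{k,\theta}$ and

$$U=\{u\in\mathbb R^n:\theta+\Delta_ku\in K\},\qquad S=\int_UZ(u)\,du,\qquad S^{(R)}=\int_{U\cap\{|u|\le R\}}Z(u)\,du.$$

The $L_1$ distance between two $k$-fold product densities is at most $2\sqrt k\,H$, and their Hellinger affinity is $(1-H^2/2)^k$. So (C1) gives, for $u,v\in U$ with $|u-v|\le1$,

$$E_\theta|Z(u)-Z(v)|\le C_1|u-v|^{\alpha/2},\qquad E_\theta\sqrt{Z(u)}\le e^{c(1-|u|^\alpha)/2}.\tag{E.1}$$

Steps 1 and 4 follow familiar arguments from Chapter I of [16]. Step 2 uses the exchangeability of the true parameter and a posterior draw, often called the Nishimori identity.

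*Step* 1. *The lower tail.* For $\delta\le n^{-1/2}$, the set $U\cap\{|u|\le1\}$ contains a cube $Q$ of side $\delta$ with a vertex at $0$. Since $Z(0)=1$, Markov's inequality and (E.1) give

$$\Pr\nolimits_\theta\big(S^{(1)}<\delta^n/2\big)\le\Pr\nolimits_\theta\Big(\int_Q|Z-1|>\delta^n/2\Big)\le C_2\delta^{\alpha/2}.$$

Hence

$$\Pr\nolimits_\theta(S^{(1)}<t)\le C_3\,t^{\alpha/(2n)},\qquad t>0.\tag{E.2}$$

*Step* 2. *The upper tail.* Draw $\theta$ uniformly from $K$, and then draw $\mathbf x^{(k)}$. Given $(\theta_{<j},\mathbf x^{(k)})$, let $\theta'$ be an independent copy of $\theta$. Let $S'$ be the value of $S$ computed at $\theta'$ from the same data, and put $V=\Delta_k^{-1}(\theta'-\theta)$. The triples $(S,S',V)$ and $(S',S,-V)$ have the same distribution.

Given $(\theta,\mathbf x^{(k)})$, the vector $V$ has density $Z(u)/S$ on $U$, and $S'=S/Z(V)$. Put $\rho(R)=\int_{|u|\ge R}e^{c(1-|u|^\alpha)/2}\,du$. Since $Z\mathbf 1_{\{Z\le1\}}\le\sqrt Z$,

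$$\Pr(t\le S\le S',\ |V|\ge R)=E\Big[\frac{\mathbf 1_{\{S\ge t\}}}S\int_{U\cap\{|u|\ge R\}}Z\,\mathbf 1_{\{Z\le1\}}\,du\Big]\le\frac{\rho(R)}t.$$

By symmetry,

$$\Pr(S\ge t,\ S'\ge t,\ |V|\ge R)\le2\rho(R)/t.\tag{E.3}$$

The variables $S$ and $S'$ are conditionally independent and identically distributed. Jensen's inequality and (E.3) with $R=0$ therefore give $\Pr(S\ge t)^2\le2\rho(0)/t$. Together with (E.2) and $S^{(1)}\le S^{(R)}\le S$, this yields

$$\sup_kE(\log S)^2<\infty,\qquad\sup_k\sup_{R\ge1}E(\log S^{(R)})^2<\infty.\tag{E.4}$$

For $j=1$ and $p$ uniform on $K$, we obtain $I_k(p)=\log(|K|/\det\Delta_k)-E\log S<\infty$. This extends to all $k$, since $I_k$ is nondecreasing in $k$. An equal mixture of $N$ such uniform priors has information at most $\log N$ plus the largest of their informations. Every bounded density with compact support is dominated by a multiple of such a mixture. By (2.1), the model is standard.

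*Step* 3. *Truncation.* By (E.2) and (E.3), for every $t>0$,

$$E(1-S^{(R)}/S)=\Pr(|V|>R)\le2C_3t^{\alpha/(2n)}+2\rho(R)/t.$$

Thus $S^{(R)}/S\to1$ in probability as $R\to\infty$, uniformly in $k$. In view of (E.4),

$$\varepsilon(R)\equiv\sup_kE(\log S-\log S^{(R)})\to0.\tag{E.5}$$

*Step* 4. *Passage to the limit.* Fix $R\ge1$ and an interior point $\theta$ of $K$ at which (C2) holds. For large $k$, the ball $\{|u|\le R\}\subset\mathbb R^n$ lies in $U$. Let $S_j^{(R)}(\theta)$ be the integral of $Z_\theta$ over this ball.

By (E.1), a Riemann sum of mesh $\delta$ approximates $S^{(R)}$ with mean absolute error $O(\delta^{\alpha/2})$, uniformly in $k$. By Fatou's lemma the same holds for $S_j^{(R)}(\theta)$. Condition (C2) therefore implies $S^{(R)}\to S_j^{(R)}(\theta)$ in distribution.

By (E.2) and $E_\theta Z(u)\le1$, the limit is almost surely positive and $E_\theta(\log S^{(R)})^2$ is bounded in $k$ and $\theta$. Hence $E_\theta\log S^{(R)}\to E\log S_j^{(R)}(\theta)$ boundedly for almost every $\theta$, and so in $L_1(K)$.

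For $R'>R$, it follows from (E.5) that

$$0\le\big\langle E\log S_j^{(R')}-E\log S_j^{(R)}\big\rangle_K\le\varepsilon(R).$$

By monotone convergence, the same bound holds with $S_j$ in place of $S_j^{(R')}$. Thus $E\log S_j$ is integrable on $K$, and

$$\limsup_k\big\langle|E_\theta\log S-E\log S_j(\theta)|\big\rangle_K\le2\varepsilon(R).$$

Letting $R\to\infty$ proves convergence in $L_1(K)$.

*Step* 5. *Conclusion.* Write $S_{jk}$ for $S$, with $S_{m+1,k}=1$. For $p$ uniform on $K$,

$$p(\theta_j\mid\theta_{<j},\mathbf x^{(k)})=\frac{S_{j+1,k}}{S_{jk}\det\Delta_{jk}}.$$

Step 4 and (2.3) now give (4.1).

For $m=1$, the remaining assertions follow from Theorem 2. For $m\ge2$, condition (3.2) becomes $\int_K\varphi\log(F_j/\pi_j)=0$ for all boxes $K$ and all $j$-contrasts $\varphi$. This holds under (4.2).

Conversely, apply that condition to the contrasts in Step 3 of Appendix D. It shows that $\log(F_j/\pi_j)$ takes the same value at any two of its Lebesgue points that differ only in group $j$. Almost every point is a Lebesgue point, so (4.2) holds. Theorem 3 completes the proof. □
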